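# Heads and Tails of Effective Operators: From the Hilbert Series to the Lagrangian in Quasi-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilbert series counts the independent operators of an effective field theory but does not supply their index contractions. We show that an explicit basis can be constructed in nearly the time it takes to write it down. In the first part we prove that, in $d$ spacetime dimensions, integration by parts can be confined to the $d$ highest fields of an operator and one further derivative shell. This holds for any spin, any compact internal group and any number of repeated fields. In the second part we turn the theorem into a deterministic algorithm for connected compact groups. In four dimensions, one table built in time $\exp O(\Delta^{2/3})$ gives any requested basis operator of mass dimension at most $\Delta$ in polynomial time, for any number of flavours. All $N=\exp\Theta(\Delta^{3/4})$ such operators of the Standard Model effective theory are listed in time $N(\log N)^{O(1)}$, each as a single monomial contracted with $\delta$ and $\epsilon$ tensors.

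## 1 Introduction

Fields and symmetries determine the Lagrangian of an effective field theory (EFT) up to its Wilson coefficients,

$$\mathcal L=\mathcal L_{\rm renorm}+\sum_{\Delta>4}\sum_j\frac{C^{(\Delta)}_j}{\Lambda^{\Delta-4}}\,\mathcal O^{(\Delta)}_j .$$

The coefficients are well defined only if the operators are independent under the equations of motion (EOM), integration by parts (IBP), group identities and the statistics of repeated fields. This raises two questions: how many operators are there, and what are they?

The Hilbert series answers the first [2,3]. Banerjee, Chakrabortty, Prakash and Rahaman automated it in the package GrIP [1]. Their program returns the number of operators with each field content, and the covariant forms are then supplied by hand. Counting is also possible through permutation groups [4]. It has since been accelerated and extended to discrete symmetries [5] and to superderivatives [6].

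The second question is much more expensive. Let $N$ be the number of operators of the Standard Model EFT (SMEFT) up to dimension $\Delta$, so that $\log N=\Theta(\Delta^{3/4})$ [11]. Direct elimination, as in DEFT [7], uses matrices at least as large as the part of the basis being constructed.

The leading approach is the Young tensor method [8,9], whose implementation AutoEFT has reached $\Delta=12$ [10]. It builds all tensors for distinguishable fields and imposes statistics afterwards. There are $e^{\Omega(\Delta)}$ such tensors, which exceeds every power of $N$. For example, the single operator $(H^\dagger H)^n$ is extracted from a Catalan number of isospin tensors.

We reduce the total cost to $N(\log N)^{O(1)}$, which is optimal up to the logarithmic factor. Every matrix that we use has size $N^{o(1)}$, and any one operator can be obtained without constructing the others.

The key step is a normal form modulo IBP. In one dimension it is classical that one may keep just the monomials nonlinear in their highest derivative [12]; see [13] for related operator bases. Off shell in $d$ dimensions, a null Lagrangian has degree at most $d$ in its highest derivatives [14]. Theorem 1 below is a covariant, on-shell counterpart of these facts that describes the whole quotient by IBP. We combine it with Racah's method of fractional parentage [15].

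The paper has two parts. Sections 2 and 3 set up the problem and prove the normal form. Section 4 gives the algorithm, Section 5 illustrates it, and Section 6 puts the output in monomial form.

## 2 Shells and Derivatives: The Framework

Let $d\ge3$ and $V=\mathbb C^d$. Put $K=\mathrm{Spin}(d)\times G$, where $G$ is a compact internal group. Label the fields by a species index $a$, counting flavours and conjugates separately. Species $a$ has mass dimension $\Delta_a>0$. Gauge fields enter through their field strengths.

As in [1,3,9], we take covariant derivatives to commute and use the free massless EOM. The terms so neglected belong to other operator classes.

The **shell** $M_{a,k}$ is the space of $k$-th derivatives of field $a$, modulo its EOM and Bianchi identities. We call $k$ its **level** and put $M=\bigoplus M_{a,k}$. Differentiation along $v\in V$ gives commuting, $K$-covariant maps $P(v):M_{a,k}\to M_{a,k+1}$. We use two properties.

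* **(H1)** $P(v)$ is injective on $M$ for every nonzero null vector $v$.
* **(H2)** Each field obeys finitely many linear equations with rational coefficients in a suitable basis, and $\dim M_{a,k}=O((k+1)^{d-2})$.

In $d=4$, a field with spins $(j_l,j_r)$, where $j_lj_r=0$, in the representation $R_a$ of $G$ has

$$M_{a,k}=\left(j_l+\tfrac k2,\;j_r+\tfrac k2\right)\otimes R_a .$$

These are polynomials in two spinors, and $P(v)$ multiplies them by $v^{\alpha\dot\alpha}\lambda_\alpha\tilde\lambda_{\dot\alpha}$. Both properties therefore hold for every helicity.

In general $d$, (H1) holds whenever elements of $M$ are determined by their values on plane waves with $p^2=0$, as they are for the usual fields. Indeed, $P(v)$ multiplies by $v\cdot p$, which is nonzero on a dense subset of the irreducible null cone. The bound in (H2) follows from $\partial^2=0$.

Throughout, $\mathrm{Sym}$ is symmetric on bosons and antisymmetric on fermions. The local operators form the algebra $A=\mathrm{Sym}(M)$. Derivatives act on it, and on all tensor products, by the Leibniz rule. For a space $X$ with such an action, write

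$$PX=\sum_vP(v)X,\qquad \overline X=X/PX .$$

A **type** $\tau$ specifies the field content and the number of derivatives. Our task is to find a basis of

$$B_\tau=(\overline A_\tau)^K .$$

We use the complex of $X$-valued forms, familiar from [3,16]:

$$X\otimes\Lambda^qV^*,\qquad \mathsf d=\sum_\mu P(e_\mu)\,dx^\mu ,$$

where $dx^\mu$ is dual to a basis $e_\mu$ of $V$. Denote its cohomology by $H^q(X)$. In top degree, $H^d(X)=\overline X$.

## 3 Heads and Tails: Removing Integration by Parts

### 3.1 Products of fields

**Lemma 1.** Let $Y_1,\dots,Y_r\subset M$ be sums of shells, each closed under differentiation. Let $E$ be any space with commuting derivatives that is graded by level, with finite-dimensional pieces. Then

$$H^q(Y_1\otimes\dots\otimes Y_r\otimes E)=0\qquad\text{for }q<\min(r,d).$$

*Proof.* Absorbing factors into $E$, we may assume $r\le d$. Choose a basis $u_1,\dots,u_d$ of null vectors, and choose the $e_\mu$ so that $e_\mu\cdot u_i=\delta_{\mu i}$. The vector

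$$w_i=e_i-\tfrac12(e_i\cdot e_i)\,u_i$$

is null and satisfies $w_i\cdot u_i=1$. The boost $b_iv=(v\cdot u_i)w_i-(v\cdot w_i)u_i$ has eigenvalue $+1$ on $w_i$, eigenvalue $-1$ on $u_i$, and eigenvalue $0$ on their orthogonal complement. The $+1$ component of $e_\mu$ is $\delta_{\mu i}w_i$.

Assign weights by letting $b_i$ act on the $i$-th factor alone and adding the eigenvalues. Give $E$ and the $dx^\mu$ weight zero. Then

$$\mathsf d=\mathsf d_0+(\text{terms that do not raise the weight}),\qquad \mathsf d_0=\sum_{i\le r}P^{(i)}(w_i)\,dx^i .$$

Here $P^{(i)}$ acts on the $i$-th factor, and $\mathsf d_0$ raises the weight by one.

The $\mathsf d_0$ complex is the tensor product of the $r$ two-term complexes $Y_i\to Y_i\,dx^i$ with a complex whose differential is zero. By (H1), each two-term complex has cohomology only in degree one. By the Künneth formula, $\mathsf d_0$ has no cohomology below degree $r$.

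Now let $\omega$ be a closed $q$-form of fixed total level, with $q<r$. Its component of largest weight is $\mathsf d_0$-closed, so it equals $\mathsf d_0\eta$ for some $\eta$ of weight one less. The closed form $\omega-\mathsf d\eta$ has a smaller largest weight. Only finitely many weights occur at a fixed level, so repeating this step shows that $\omega$ is exact. ∎

The space $A_n$ of operators with $n$ fields is a direct summand of $M^{\otimes n}$. For $n\ge d$ only its top cohomology survives, and the Euler characteristic gives

$$\operatorname{char}\overline A_n=\det\nolimits_V(1-\mathcal Dg)\,\operatorname{char}A_n ,$$

where $g\in K$ and $\mathcal D$ counts derivatives. The Haar integral of the right-hand side is the formula used in [1]. That formula is thus exact for $n\ge d$, in every dimension and for every spin.

### 3.2 Truncated products

Order the shells $\sigma=(a,k)$ first by species and then by level. Fix $\sigma$ and put

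$$Y=M_{\ge\sigma},\qquad Y_+=M_{>\sigma},\qquad Y_0=Y/Y_+\cong M_\sigma .$$

Both $Y$ and $Y_+$ are closed under differentiation, and derivatives act as zero on $Y_0$. For $0\le m\le s$, let $U(s,m)$ be the quotient of $Y^{\otimes s}$ by the products with more than $m$ factors in $Y_+$. Derivatives preserve the span of those products, so they act on the quotient.

**Lemma 2.** For all $r\ge0$, one has $H^q\big(U(s,m)\otimes Y^{\otimes r}\big)=0$ for $q<\min(m+r,d)$.

*Proof.* For $m=0$ and $m=s$ this is Lemma 1. For $0<m<s$ we use induction on $s$, modelled on the standard argument that the skeleta of a simplex are Cohen–Macaulay (see [17]).

There is an exact sequence

$$0\to U(s,m)\to\big[U(s-1,m-1)\otimes Y\big]\oplus\big[U(s-1,m)\otimes Y_0\big]\to U(s-1,m-1)\otimes Y_0\to0 .$$

The first map is the pair of quotient maps, and the second is a difference of quotient maps. Both commute with derivatives.

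To check exactness, let $j$ count the factors in $Y_+$ among the first $s-1$. The first bracket contains the products with $j\le m-1$. The second contains those with $j\le m$ and last factor in $Y_0$. The union of these two sets gives $U(s,m)$, and their intersection gives the last term.

Tensor with $Y^{\otimes r}$ and take $q<\min(m+r,d)$. By induction, $H^q$ vanishes on both brackets and $H^{q-1}$ vanishes on the last term. The long exact sequence gives the claim. ∎

### 3.3 The normal form

For $s>d$, define the **head space**

$$T_{\sigma,s}=\bigoplus_{j=0}^{d}\mathrm{Sym}^j(M_{>\sigma})\otimes\mathrm{Sym}^{s-j}(M_\sigma).$$

We regard it as a subspace of $A$, but give it a truncated derivative: apply the Leibniz rule and discard all terms with more than $d$ fields above $\sigma$. With this action it is the graded-symmetric part of $U(s,d)$, and hence a direct summand of it. Lemma 2 gives

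$$H^q(T_{\sigma,s})=0\qquad(q<d).\tag{1}$$

In each type, choose a $K$-stable complement $\mathcal H_{\sigma,s}$ of $PT_{\sigma,s}$ in $T_{\sigma,s}$. We call its elements **heads**, and the elements of $\mathrm{Sym}(M_{<\sigma})$ **tails**.

**Theorem 1.** Assume (H1). Multiplication induces a type-preserving isomorphism of $K$-modules

$$\bigoplus_{\sigma}\bigoplus_{s>d}\;\mathcal H_{\sigma,s}\otimes\bigotimes_{\sigma'<\sigma}\mathrm{Sym}(M_{\sigma'})\;\xrightarrow{\ \sim\ }\;\bigoplus_{n>d}\overline A_n .\tag{2}$$

In other words, IBP places no condition on the tail.

*Proof.* Fix a field content with $n>d$ fields. List the shells of a monomial as $\sigma_1\ge\dots\ge\sigma_n$. Put $t=(\sigma_{d+1},\dots,\sigma_n)$, and let $|t|$ be the sum of the levels in $t$.

Differentiating a field moves it to the next shell in the order. In the sorted list, this raises the first occurrence of its old shell. If that occurrence is among the first $d$ entries, $t$ is unchanged. Otherwise $|t|$ increases by one.

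The monomials with $|t|\ge L$ therefore span a subspace $F^L$ closed under differentiation, and

$$F^L/F^{L+1}=\bigoplus_{|t|=L}C_t ,$$

where the derivative on $C_t$ keeps only the terms that preserve $t$.

Let $\sigma=\sigma_{d+1}$. Let $s$ be the number of fields in shells $\ge\sigma$, and let $n_{\sigma'}$ be the occupation numbers of the lower shells. All of these are determined by $t$. There are three cases.

* Differentiating a field above $\sigma$ preserves $t$.
* Differentiating a field in $\sigma$ preserves $t$ exactly when fewer than $d$ fields lie above $\sigma$.
* Differentiating a field below $\sigma$ changes $t$.

Consequently

$$C_t=T_{\sigma,s}\otimes\bigotimes_{\sigma'<\sigma}\mathrm{Sym}^{n_{\sigma'}}(M_{\sigma'}),$$

with the truncated derivative on the first factor and zero on the others. By (1), $H^{d-1}(C_t)=0$. The long exact sequence then gives

$$0\to\overline{F^{L+1}}\to\overline{F^L}\to\bigoplus_{|t|=L}\overline{C_t}\to0 .\tag{3}$$

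The filtration is finite in each type. Hence any representatives of bases of the spaces $\overline{C_t}$ together form a basis modulo IBP. Since $\mathcal H_{\sigma,s}\cong\overline T_{\sigma,s}$, this proves (2). ∎

Every term of $PT_{\sigma,s}$ contains a field above $\sigma$. This has a useful consequence.

**Corollary.** For $s>d$, no nonzero element of $\mathrm{Sym}^s(M_\sigma)\otimes\mathrm{Sym}(M_{<\sigma})$ is a total derivative.

The number $d$ cannot be lowered, either here or in Theorem 1. For a scalar, $\det(\partial_\mu\partial_\nu\phi)$ is nonzero on shell and has $d$ fields in one shell, yet it is a total derivative.

## 4 From the Theory to the Algorithm

### 4.1 Contractions and the main result

From now on $G$ is connected. Let $W_\rho$ be the irreducible representation of $K$ with highest weight $\rho$. A **coupled basis** of a $K$-module $X$ is a list of equivariant maps $f:W_\rho\to X$ whose direct sum is an isomorphism. A **letter** is a member of a fixed coupled basis of a shell.

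Fix a basis of Clebsch–Gordan maps $c:W_{\rho''}\to W_\rho\otimes W_{\rho'}$ for each triple of weights. For equivariant maps $f:W_\rho\to A$ and $g:W_{\rho'}\to A$, define

$$[f,g]_c=\text{multiplication}\circ(f\otimes g)\circ c .$$

A **contraction** is an expression built from letters by such brackets. It is a scalar operator when its final representation is trivial. Brackets of coupled bases of two modules give a coupled basis of their tensor product.

Time is measured in bit operations with random-access memory. Implied constants may depend on $d$, $G$ and the list of multiplets.

**Theorem 2.** Fix $d\ge3$, a connected compact group $G$, and a finite list of multiplets obeying (H1) and (H2). Put $\theta=(d-2)/(d-1)$. Given $\Delta$, a deterministic algorithm builds a table in time $\exp O(\Delta^\theta)$. The same table serves every number of flavours and has the following properties.

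**(a)** For each type $\tau$ of dimension at most $\Delta$, both $\dim B_\tau$ and the $j$-th element of a basis of $B_\tau$, for any given $j$, are computed in time $\Delta^{O(1)}$. Each element is a single contraction.

**(b)** Suppose an invariant operator of such a type is given by its coefficients on the $Z_\tau=\dim A_\tau$ component monomials. Its coordinates in this basis are computed with $Z_\tau\exp O(\Delta^\theta)$ arithmetic operations.

**(c)** Fix the numbers of flavours, and suppose the model contains a scalar or a gauge field. Let $N$ be the size of the basis up to dimension $\Delta$. The whole basis is listed in time $N(\log N)^{O(1)}$, including the construction of the table.

The proof occupies the rest of this section.

### 4.2 The size of one shell

**Lemma 3.** If $s(\Delta_a+k)\le\Delta$, then $\dim\mathrm{Sym}^s(M_{a,k})\le\exp O(\Delta^\theta)$.

*Proof.* Put $m=\dim M_{a,k}$. For either statistics the dimension is at most $\binom{s+m}{s}$. Using $\log(1+x)\le x^\alpha/\alpha$ for $0<\alpha\le1$, we find

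$$\log\binom{s+m}{s}\le s\log\Big(1+\frac ms\Big)+m\log\Big(1+\frac sm\Big)\le\frac{s^\theta m^{1-\theta}}{\theta(1-\theta)} .$$

By (H2), $m^{1-\theta}=O((k+1)^\theta)$. Finally, $s(k+1)=O(\Delta)$. ∎

The same bound holds for each type in $T_{\sigma,s}$ of dimension at most $\Delta$. The at most $d$ fields above $\sigma$ contribute only a factor $\Delta^{O(1)}$.

### 4.3 Building the table

**Step 0: group theory.** All highest weights that occur have size $O(\Delta)$. There are polynomially many of them, and each $W_\rho$ has polynomial dimension by Weyl's formula.

Apart from its abelian charges, $W_\rho$ is generated by lowering operators inside $\bigotimes_i\mathrm{Sym}^{\rho_i}(W_{\omega_i})$, where the $\omega_i$ are the fundamental weights. This space has polynomial dimension and is defined over $\mathbb Q$. The representations, letters and maps $c$ are therefore found by rational linear algebra in polynomial time. We scale the letters and the maps $c$ to have integer entries.

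**Step 1: shells.** We construct a coupled basis of each $\mathrm{Sym}^s(M_\sigma)$ by induction on $s$. The candidates are all $[f,g]_c$, with $f$ in the basis for $s-1$ and $g$ a letter of $M_\sigma$. Their images span $\mathrm{Sym}^s(M_\sigma)$.

Scan the candidates, keeping one whenever its image is not contained in the sum of the images already kept. An irreducible image either lies in that sum or meets it in zero, so the result is a coupled basis.

For use in Section 6, we scan in increasing order of the highest weight of $f$, refining the dominance order. For equal weights we follow the order in which the $f$ were listed.

**Step 2: heads.** For each type in $T_{\sigma,s}$ and each $j\le d$, take the entries for $\mathrm{Sym}^{s-j}(M_\sigma)$ and bracket them successively with $j$ letters above $\sigma$. Form one list for each sequence of shells of these letters, ordered at every stage as in Step 1, and concatenate the lists.

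These candidates span the given type. Scan them as before, but start from the subspace $PT_{\sigma,s}$. The entries kept form a coupled basis of a complement $\mathcal H_{\sigma,s}$.

For types with at most $d$ fields, $A_\tau$ has polynomial dimension. We treat them directly in the same way, starting from $PA$.

**Cost.** A head involves at most $d+1$ species. Its table depends only on the ordered list of their multiplets, and not on their flavour labels. There are thus $\Delta^{O(1)}$ elimination problems, whatever the number of flavours.

By Lemma 3, each problem has $\exp O(\Delta^\theta)$ rows and columns. The entries have $\Delta^{O(1)}$ bits, since a contraction contains $O(\Delta)$ brackets. Exact elimination therefore takes total time $\exp O(\Delta^\theta)$. We store the results in arrays indexed by $\rho$.

### 4.4 Assembling an operator

Let $\tau$ have more than $d$ fields. By Theorem 1, a basis of $B_\tau$ consists of all contractions

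$$\big[\cdots[[h,f_1]_{c_1},f_2]_{c_2}\cdots,f_r\big]_{c_r}\tag{4}$$

that have type $\tau$ and end in the trivial representation. Here $h$ is a head entry at a shell $\sigma$, and the $f_i$ are entries of occupied shells $\sigma>\sigma^{(1)}>\dots>\sigma^{(r)}$. No further test of independence is needed.

Read (4) from the inside out. After each step, record the last shell, the number of fields used, the number of derivatives used and the current representation. Species are exhausted in decreasing order, so the number of fields used determines which fields of $\tau$ remain.

The expressions (4) are thus the paths in an acyclic multigraph with $\Delta^{O(1)}$ vertices. Its edge multiplicities are sums of products of array lengths and Clebsch–Gordan multiplicities.

A backward recursion gives the number of completions from each vertex, and hence $\dim B_\tau$. To find the $j$-th path, compare $j$ with the partial sums at each vertex, then use integer division to select the array entry and the map $c$. This is the standard unranking procedure [18]. All the integers have polynomial length, which proves (a).

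### 4.5 Reducing a given operator

For at most $d$ fields this is a linear system of polynomial size. Otherwise, process the input in increasing order of $|t|$.

For each $t$ and each component monomial $y$ in the lower shells, let $x\in T_{\sigma,s}$ be the coefficient of $y$. Solve

$$x=h+\sum_\mu P(e_\mu)x_\mu,\qquad h\in\mathcal H_{\sigma,s},$$

with the truncated derivative. Then subtract the full derivative $\sum_\mu P(e_\mu)(x_\mu y)$ from the input. This replaces $xy$ by $hy$ and otherwise changes only terms with larger $|t|$. There are at most $Z_\tau$ such steps, each costing $\exp O(\Delta^\theta)$ operations.

The result lies in the left-hand side of (2). It is invariant because (2) is an equivariant isomorphism. Convert each factor to its coupled basis and invert the successive Clebsch–Gordan decompositions. These are $O(\Delta)$ block-diagonal changes of basis, with blocks of size $\exp O(\Delta^\theta)$, on a space of dimension at most $Z_\tau$. This proves (b).

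### 4.6 Comparison with the size of the output

To prove (c) we need the estimate

$$\log N=\Theta\big(\Delta^{(d-1)/d}\big).\tag{5}$$

This is the growth rate found by Melia and Pal [11]. We give a short proof.

For the upper bound, every $\beta>0$ gives

$$N\le e^{\beta\Delta}\prod_{a,k}\big(1-e^{-\beta(\Delta_a+k)}\big)^{-\dim M_{a,k}}=\exp\big(\beta\Delta+O(\beta^{1-d})\big).$$

Take $\beta=\Delta^{-1/d}$.

For the lower bound, regard a scalar or a field strength, together with its conjugate, as one species. Its shells $M_l$ are complexified real representations of dimension $m_l=\Theta(l^{d-2})$. Put $I_l=\mathrm{Sym}^{2m_l}(M_l)^K$.

The multiplicity space of $W_\rho$ in $\mathrm{Sym}^{m_l}(M_l)$ consists of equivariant polynomial maps $f$ of degree $m_l$, from a real vector space to the unitary representation $W_\rho^*$. Choose $g_1,\dots,g_r$ among them that are maximally independent over the rational functions, so that $r\le\dim W_\rho$.

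The linear map $f\mapsto(\langle g_i,f\rangle)_i\in I_l^{\oplus r}$ is injective. Indeed, at a generic point an element of its kernel both lies in the span of the $g_i$ and is orthogonal to that span. Summing over the representations that occur, we obtain

$$2^{m_l-1}\le\dim\mathrm{Sym}^{m_l}(M_l)\le\dim I_l\sum_\rho(\dim W_\rho)^2\le(l+2)^{O(1)}\dim I_l .$$

For large $k$, the Corollary shows that $I_k\otimes\dots\otimes I_0$ embeds in $\overline A^K$. These operators have mass dimension $O(k^d)$, and their number is $\exp\Omega(k^{d-1})$. This proves (5).

For fixed flavours there are $\Delta^{O(1)}$ types. By (a), the full list costs

$$\exp O(\Delta^\theta)+N\Delta^{O(1)} .$$

Since $\theta<(d-1)/d$, equation (5) shows that the first term is $N^{o(1)}$ and the second is $N(\log N)^{O(1)}$. This completes the proof of Theorem 2. ∎

## 5 Illustrating the Construction

Take a real scalar in $d=4$ and the type $\phi^n\mathcal D^6$ with $n\ge6$. Write $\phi_{\mu\nu}=\partial_\mu\partial_\nu\phi$, and similarly for other derivatives. We suppress undifferentiated fields. All singlets containing a Levi-Civita tensor vanish at this order by Bose symmetry. Three head spaces contribute.

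**Level 0, $s=n$.** At most four fields are differentiated. The singlets are

$$O_1=\phi_{\mu\nu\rho}\phi^{\mu\nu\rho},\qquad O_2=\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho{}^{\mu},\qquad O_3=\phi_{\mu\nu\rho}\phi^{\mu\nu}\phi^\rho,$$

$$O_4=\phi^\mu\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho,\qquad O_5=\phi_{\mu\nu\rho}\phi^\mu\phi^\nu\phi^\rho,\qquad O_6=\phi_{\mu\nu}\phi^{\mu\nu}\phi_\rho\phi^\rho .$$

There are six vectors with five derivatives:

| Vector | Truncated divergence |
|---|---|
| $\phi_{\mu\nu\rho}\phi^{\nu\rho}$ | $O_1+(n-2)O_3$ |
| $\phi_\mu\phi_{\nu\rho}\phi^{\nu\rho}$ | $2O_3+(n-3)O_6$ |
| $\phi_{\mu\nu\rho}\phi^\nu\phi^\rho$ | $2O_3+(n-3)O_5$ |
| $\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho$ | $O_2+O_3+(n-3)O_4$ |
| $\phi_\mu\phi^\nu\phi_{\nu\rho}\phi^\rho$ | $2O_4+O_5$ |
| $\phi_{\mu\nu}\phi^\nu\phi_\rho\phi^\rho$ | $2O_4+O_6$ |

The relations have rank five, and $O_6$ spans the quotient.

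**Level 1, $s=5$.** The only singlet is $\phi^\mu\phi_{\mu\nu}\phi^\nu\,\phi_\rho\phi^\rho$. It is proportional to the divergence of $\phi^\mu(\phi_\rho\phi^\rho)^2$, so nothing survives.

**Level 1, $s=6$.** The only singlet is $(\phi_\mu\phi^\mu)^3$, and it survives by the Corollary.

Theorem 1 guarantees that these three calculations do not interfere with one another. For every $n\ge6$, a basis is

$$\phi^{n-4}\,\phi_{\mu\nu}\phi^{\mu\nu}\,\phi_\rho\phi^\rho,\qquad \phi^{n-6}(\phi_\mu\phi^\mu)^3 .$$

## 6 Covariant Form of the Operators

A bracket contracts some indices, then symmetrizes the rest and removes their traces. For the Standard Model group, the last two operations can be omitted. The argument adapts the classical device of replacing a transvectant by one of its terms [19].

**Proposition.** Let $d=4$, and let $G$ be a product of factors $U(1)$, $SU(2)$ and $SU(3)$. In Theorem 2(a) and (c), each basis operator can be taken to be one product of letters, contracted with one product of $\delta$ and $\epsilon$ tensors.

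*Proof.* Let $\widetilde W_\rho$ be the space of tensors with the same indices as $W_\rho$, but with no symmetry or trace conditions. It is the sum of $W_\rho$ and representations of strictly lower highest weight.

By the first fundamental theorem of invariant theory [20], the intertwiners $\widetilde W_{\rho''}\to\widetilde W_\rho\otimes\widetilde W_{\rho'}$ are spanned by products $\tilde c$ of $\delta$ and $\epsilon$ tensors. We may therefore choose each $c$ to be such a $\tilde c$, restricted to $W_{\rho''}$ and projected to $W_\rho\otimes W_{\rho'}$. Up to sign, the result depends only on how many $\delta$ and $\epsilon$ tensors join each combination of index groups. There are polynomially many possibilities, so this choice fits into Step 0.

Given a contraction $f$, replace every $c$ by $\tilde c$, and extend each letter by zero to the lower components. This gives a monomial $\tilde f$. Let $f'$ be its restriction to $W_\rho$. Splitting both intermediate tensor spaces into their top and lower components gives

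$$([f,g]_c)'=[f',g']_c+R .\tag{6}$$

In $R$, neither factor has a higher weight than before, and at least one has a strictly lower weight.

We claim that for every table entry, $f'$ equals $f$ plus a combination of earlier entries. For heads this is meant modulo $PT_{\sigma,s}$. In Steps 1 and 2 the second argument $g$ is a letter, so it has no lower components. Induction, equation (6) and the scanning order then show that each primed candidate equals the candidate plus earlier candidates. Every rejected candidate is a combination of earlier entries, which proves the claim.

The primed entries thus form coupled bases of the spaces $\mathrm{Sym}^s(M_\sigma)$ and $\overline T_{\sigma,s}$. At each bracket in (4), equation (6) is a unitriangular change of coupled basis of a tensor product. At the last bracket the representation is trivial, so $\tilde f=f'$.

The monomials therefore represent bases of the spaces $(\overline{C_t})^K$. By (3), they form a basis of $B_\tau$. They are read off from (4) without being expanded, so the running time is unchanged. ∎

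## 7 Conclusion and Remarks

We have shown that operators with more than $d$ fields, taken modulo IBP, split into heads and unconstrained tails. All linear algebra is thereby confined to one shell and at most $d$ additional fields. For the SMEFT and its extensions, this turns the counts of [1] into explicit operators at a cost that is optimal up to a power of $\log N$.

The bounds are asymptotic, and the degree of the polynomial factors grows with the dimension of the group. We have not implemented the algorithm and make no claim about its speed relative to AutoEFT at the dimensions already tabulated. Our operators carry definite flavours, whereas the Young tensor method also organizes them by flavour symmetry.

The derivative-free superfield polynomials considered in [1] need only level-zero shells and no heads, so Step 1 and the assembly give access to them in polynomial time. Superderivatives are not covered, since they would require a superspace version of Lemma 1. It also remains open whether the table can be replaced by a polynomial-time rule.
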